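# The dual-root lattice Fourier–Weyl transform by one computation used twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrivnák and Motlochová proved that the Weyl and Hartley orbit functions, sampled on the refined dual root lattice in the alcove, form orthogonal bases. The hard part of their proof is that there are as many labels as points, which they establish type by type using invariant polynomials. We show that this needs no separate argument. Modulo the resolution $M$, points and labels play symmetric roles. Orthogonality gives one inequality between their numbers, and the same computation with the roles exchanged gives the other. The proof covers all root systems, all sign homomorphisms and both kernels at once.

## 1. The theorem

Let $\Pi\subset\mathbb R^n$ be an irreducible reduced crystallographic root system of rank $n$. Let $\alpha_1,\dots,\alpha_n$ be its simple roots, $\xi$ its highest root, $\eta$ its highest dual root and $W$ its Weyl group. The root lattice $Q$, the dual root lattice $Q^\vee$ and the weight lattice $P$ are $W$-stable. The lattices $Q^\vee$ and $P$ are dual to each other.

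Fix an integer $M\ge1$ and a homomorphism $\sigma:W\to\{\pm1\}$. On an affine map $a\mapsto wa+p$, let $\sigma$ take the value $\sigma(w)$. A *transversal* for a group action is a set meeting every orbit exactly once. Put

$$F=\{a:\langle a,\alpha_i\rangle\ge0\ \forall i,\ \langle a,\xi\rangle\le1\},\qquad F_Q=\{b:\langle b,\alpha_i^\vee\rangle\ge0\ \forall i,\ \langle b,\eta\rangle\le1\},$$

and let $\Gamma=\{\gamma\in P\rtimes W:\gamma F_Q=F_Q\}$. The proof quotes only two textbook facts ([B, Ch. VI, §2], [H, Ch. 4]).

**(A)** $F$ is a transversal for $Q^\vee\rtimes W$ on $\mathbb R^n$, and $F_Q$ is a transversal for $Q\rtimes W$.

**(B)** $\Gamma$ is finite, and every element of $P\rtimes W$ is a product $u\gamma$ with $u\in Q\rtimes W$ and $\gamma\in\Gamma$.

The *Kac coordinates* of $b\in F_Q$ are $b_0=1-\langle b,\eta\rangle$ and $b_i=\langle b,\alpha_i^\vee\rangle$ for $1\le i\le n$. Let $F_P$ consist of those $b\in F_Q$ for which $(b_0,\dots,b_n)$ is lexicographically largest in $\Gamma b$. The points and labels of [HM] are

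$$F^\sigma_{Q^\vee,M}=\{s\in\tfrac1MQ^\vee\cap F:\ \sigma=1\text{ on }\operatorname{Stab}_{Q^\vee\rtimes W}(s)\},$$

$$\Lambda^\sigma_{P,M}=\{\lambda\in P\cap MF_P:\ \sigma=1\text{ on }\operatorname{Stab}_{P\rtimes W}(\lambda/M)\}.$$

They carry the weights

$$\varepsilon(s)=\frac{|W|}{|\operatorname{Stab}_{Q^\vee\rtimes W}(s)|},\qquad h(\lambda)=|\operatorname{Stab}_{P\rtimes W}(\lambda/M)|.$$

Let $k(t)$ be either $e^{2\pi it}$ or $\cos2\pi t+\sin2\pi t$. The Weyl orbit functions (first kernel) and the Hartley orbit functions (second kernel) are

$$\varphi_\lambda(a)=\sum_{w\in W}\sigma(w)\,k(\langle w\lambda,a\rangle).$$

Give the complex functions on $F^\sigma_{Q^\vee,M}$ the inner product $(f,g)=\sum_s\varepsilon(s)f(s)\overline{g(s)}$.

**Theorem 1.** *For every $\Pi$, every $\sigma$, every $M\ge1$ and either kernel:*

(a) *$(\varphi_\lambda,\varphi_{\lambda'})=|W|\,M^n\,h(\lambda)\,\delta_{\lambda\lambda'}$ for all $\lambda,\lambda'\in\Lambda^\sigma_{P,M}$.*

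(b) *$|F^\sigma_{Q^\vee,M}|=|\Lambda^\sigma_{P,M}|$.*

(c) *The $\varphi_\lambda$, $\lambda\in\Lambda^\sigma_{P,M}$, form an orthogonal basis of the functions on $F^\sigma_{Q^\vee,M}$. Thus every such function $f$ satisfies*

$$f=\sum_\lambda c_\lambda\varphi_\lambda,\qquad c_\lambda=\frac{(f,\varphi_\lambda)}{|W|M^nh(\lambda)},\qquad (f,f)=|W|M^n\sum_\lambda h(\lambda)|c_\lambda|^2 .$$

## 2. Previous work and what is new

Theorem 1 is the main result of Hrivnák and Motlochová [HM, Theorems 5.4 and 6.4–6.7]. They state (b) and (c) for $M$ larger than a generalized Coxeter number $m^\sigma$.

They prove (a) by unfolding the sum to a finite abelian group, a method going back to Moody and Patera [MP]. The Hartley case takes a further argument. They call (b) the main challenge, and prove it as follows:

1. They identify the number of labels with the dimension of a space of $\Gamma$-semi-invariant polynomials.
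2. They diagonalize $\Gamma$ by explicit matrices for each Dynkin type.
3. They match two lists of congruences, again type by type.

The transform was later extended to shifted lattices in [CHM]. I have not had access to the text of that paper, and shifts are not treated here.

Short arguments are known for the trivial sign. For $\sigma=1$, statement (b) amounts to a case of Djoković's theorem that dual Lie groups have equally many conjugacy classes of elements of order dividing $M$ [D]. His proof, reproduced and refined by Kojima and Tachikawa [KT, §2], compares the invariants of two dual permutation representations of $W$. Brumbaugh et al. [Br, §2] construct unitary transforms from unsigned orbit sums on $(\mathbb Z/M)^n$. They obtain the equality of orbit numbers from Brauer's permutation lemma, and they record the symmetry of orbit sums in their two arguments. These methods could be adapted to signs, but in them the count remains an argument separate from orthogonality.

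**What is new.** We prove all of Theorem 1 with no separate counting argument. The proof is the unfolding computation for (a), written so that it is symmetric in points and labels. It uses no classification, invariant polynomials, explicit description of $\Gamma$, representation theory, or lemma of Brauer or Burnside. It uses no result of [HM]. The unfolding and the duality of the two finite groups are the ideas credited above. Using the orthogonality of both rows and columns is familiar from character tables.

Section 3 is the whole proof. Section 4 gives two complements that the proof does not need: the extension to all ten types of orbit functions, posed as an open problem in [HM], and a single formula for the cardinality in (b).

## 3. Proof of Theorem 1

The group $W$ acts on the finite sets

$$X=Q^\vee/MQ^\vee,\qquad Y=P/MP.$$

Write $Wx$ for an orbit and $W_x$ for a stabilizer. Call an orbit *admissible* if $\sigma=1$ on the stabilizer of one of its points, and hence of each of them.

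For $x\in X$ and $y\in Y$, the number $K(x,y)=k(\langle x,y\rangle/M)$ is well defined. Put

$$\Phi(x,y)=\sum_{w\in W}\sigma(w)K(x,wy)=\sum_{w\in W}\sigma(w)K(wx,y).\tag{1}$$

The two sums agree because $K(x,wy)=K(w^{-1}x,y)$ and $\sigma(w^{-1})=\sigma(w)$.

### Step 1. Reduce modulo $M$

First, $F_P$ is a transversal for $P\rtimes W$. By (A), every orbit contains some $b\in F_Q$. Suppose that $u\gamma b\in F_Q$, with $u,\gamma$ as in (B). Since $\gamma b\in F_Q$ too, (A) gives $u\gamma b=\gamma b$. So the orbit meets $F_Q$ exactly in $\Gamma b$, and $F_P$ contains exactly one point of $\Gamma b$.

Now let $(L,D)$ be $(Q^\vee,F)$ or $(P,F_P)$. For $a\in\frac1ML$, let $\bar a$ be the class of $Ma$ in $L/ML$. Then $w\bar a=\bar a'$ if and only if $a'-wa\in L$. This says that some element of $L\rtimes W$ with linear part $w$ sends $a$ to $a'$, and such an element is unique.

Consequently $a\mapsto\bar a$ maps $\frac1ML\cap D$ bijectively onto a transversal for $W$ on $L/ML$, and taking linear parts identifies $\operatorname{Stab}_{L\rtimes W}(a)$ with $W_{\bar a}$.

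So the maps $s\mapsto x=Ms+MQ^\vee$ and $\lambda\mapsto y=\lambda+MP$ identify the points and the labels with sets $S\subset X$ and $T\subset Y$ of representatives of the admissible orbits. Under this identification,

$$\varepsilon(s)=|Wx|,\qquad h(\lambda)=|W_y|,\qquad\varphi_\lambda(s)=\Phi(x,y).$$

### Step 2. The computation

For $y,y'\in Y$ we have

$$\sum_{x\in X}K(x,y)\overline{K(x,y')}=M^n\delta_{yy'}.\tag{2}$$

For the exponential kernel, take dual bases of the two lattices. The left side becomes the product of geometric sums $\prod_{j=1}^n\sum_{x_j=0}^{M-1}e^{2\pi ix_j(y_j-y_j')/M}$, which equals the right side. For the Hartley kernel, use

$$k(a)k(b)=\cos2\pi(a-b)+\sin2\pi(a+b).$$

The cosines give the real part of the sum just computed, and the sines cancel under $x\mapsto-x$.

The second sum in (1) shows that $\Phi(vx,y)=\sigma(v)\Phi(x,y)$ for $v\in W$. Hence $\Phi(x,y)\overline{\Phi(x,y')}$ is constant on each orbit in $X$, and it vanishes on the orbits that are not admissible. For $y,y'\in T$, the first sum in (1) and then (2) give

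$$\sum_{x\in S}|Wx|\,\Phi(x,y)\overline{\Phi(x,y')}=\sum_{x\in X}\Phi(x,y)\overline{\Phi(x,y')}=M^n\sum_{\substack{v,w\in W\\ vy=wy'}}\sigma(v)\sigma(w).$$

If $y\ne y'$, they lie in different orbits and the last sum is empty. If $y=y'$, it runs over the $|W|\,|W_y|$ pairs with $v^{-1}w\in W_y$. Each term is then $\sigma(v^{-1}w)=1$, because the orbit of $y$ is admissible. Thus

$$\sum_{x\in S}|Wx|\,\Phi(x,y)\overline{\Phi(x,y')}=|W|\,M^n\,|W_y|\,\delta_{yy'}\qquad(y,y'\in T).\tag{3}$$

This is (a). It exhibits $|T|$ nonzero orthogonal vectors in $\mathbb C^S$, so $|T|\le|S|$.

### Step 3. Exchange the two lattices

Step 2 used only that the two lattices are dual and $W$-stable, and that $S$ and $T$ represent the admissible orbits. These hypotheses are symmetric in $(X,S)$ and $(Y,T)$, and by (1) so is $\Phi$. Step 2 therefore also proves

$$\sum_{y\in T}|Wy|\,\Phi(x,y)\overline{\Phi(x',y)}=|W|\,M^n\,|W_x|\,\delta_{xx'}\qquad(x,x'\in S),$$

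and hence $|S|\le|T|$. This proves (b).

By (a) and (b), the $\varphi_\lambda$ are nonzero orthogonal vectors whose number equals the dimension of the space. So they form a basis, and the formulas in (c) are the expansion in this orthogonal basis. ∎

## 4. Two complements

### 4.1. All ten types of orbit functions

After the first paragraph of Step 1, the proof does not use the root system. It therefore proves the following statement word for word.

**Theorem 2.** *Let $L,L^*\subset\mathbb R^n$ be dual lattices of full rank. Let $H$ be a finite group of orthogonal maps preserving them, and let $\sigma:H\to\{\pm1\}$ be a homomorphism. Let $D$ and $D^*$ be transversals for $L\rtimes H$ and $L^*\rtimes H$. Then Theorem 1 holds with $(W,Q^\vee,P,F,F_P)$ replaced throughout by $(H,L,L^*,D,D^*)$.*

The ten types of orbit functions of Hrivnák and Juránek [HJ] are the sums $\sum_{w\in H}\sigma(w)k(\langle w\lambda,a\rangle)$, where $\sigma$ and $\tau$ are sign homomorphisms of $W$ and $H=\ker\tau$. The last concluding remark of [HM] asks for the dual-root lattice transforms of all ten types. Theorem 1 is the case $\tau=1$.

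For $\tau\neq1$, choose a simple reflection $r$ with $\tau(r)=-1$. For $(L,D)=(Q^\vee,F)$ or $(P,F_P)$, put

$$D^\tau=\{a\in D:\tau=1\text{ on }\operatorname{Stab}_{L\rtimes W}(a)\}.$$

**Corollary 3.** *Theorem 1 holds with $W$, $F$ and $F_P$ replaced by $\ker\tau$, $F\cup rF^\tau$ and $F_P\cup rF_P^\tau$.*

*Proof.* Let $G=L\rtimes\ker\tau$. The $(L\rtimes W)$-orbit of $a\in D$ is $Ga\cup Gra$. These two $G$-orbits coincide exactly when an element of $Gr$ fixes $a$, that is, when $a\notin D^\tau$. So $D\cup rD^\tau$ is a transversal for $G$, and Theorem 2 applies. ∎

The transversal $F\cup rF^\tau$ already appears in [HJ].

### 4.2. The value of the common cardinality

The cardinality in (b) is evaluated type by type in [HM, Theorem 5.5], using Burnside's lemma. Putting the sign inside Burnside's lemma gives a single formula.

Write $\eta=\sum_{i=1}^n m_i^\vee\alpha_i^\vee$ and set $m_0^\vee=1$. For $0\le i\le n$, let $r_i$ be the reflection in the wall $b_i=0$ of $F_Q$. We need one more textbook fact ([B, Ch. V, §3.3 and Ch. VI, §2.3]).

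**(C)** The stabilizer of $b\in F_Q$ in $Q\rtimes W$ is generated by the $r_i$ with $b_i=0$. The group $\Gamma$ acts by permuting the Kac coordinates, and these permutations preserve the $m_i^\vee$.

Put $\rho_i=1$ if $\sigma(r_i)=-1$, and $\rho_i=0$ otherwise. Let $m^\sigma=\sum_{i=0}^n m_i^\vee\rho_i$. For a cycle $c$ of a permutation of $\{0,\dots,n\}$, fixed points included, let $m(c)=\sum_{i\in c}m_i^\vee$. Write $[a]=(1-t^a)^{-1}$.

**Proposition 4.** *For $M\ge1$, the cardinality in Theorem 1(b) is the coefficient of $t^M$ in $t^{m^\sigma}R^\sigma(t)$, where*

$$R^\sigma(t)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\sigma(\gamma)\prod_{c\text{ a cycle of }\gamma}[m(c)].$$

*Proof.* If $u\gamma$ fixes $b\in F_Q$, then Step 1 gives $\gamma b=b$, and hence $ub=b$. So $\sigma$ is trivial on the stabilizer of $b$ in $P\rtimes W$ exactly when it is trivial on the stabilizers in both $Q\rtimes W$ and $\Gamma$.

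By (C), the points $b\in\frac1MP\cap F_Q$ that satisfy the first of these two conditions correspond, through $z_i=Mb_i$, to

$$Z=\Big\{z\in\mathbb Z^{n+1}:z_i\ge\rho_i,\ \sum_i m_i^\vee z_i=M\Big\}.$$

Conjugation by $\gamma$ permutes the $r_i$ as $\gamma$ permutes the walls. So $\rho$ is constant on the cycles of $\gamma$, and $\Gamma$ acts on $Z$. The labels correspond to the admissible $\Gamma$-orbits in $Z$.

The sum $\sum_{\gamma\in\Gamma_z}\sigma(\gamma)$ equals $|\Gamma|/|\Gamma z|$ if the orbit of $z$ is admissible, and $0$ otherwise. Therefore

$$|\Lambda^\sigma_{P,M}|=\frac1{|\Gamma|}\sum_{z\in Z}\sum_{\gamma\in\Gamma_z}\sigma(\gamma)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\sigma(\gamma)\,\#\{z\in Z:\gamma z=z\}.$$

Finally, $\gamma z=z$ means that $z-\rho$ has a constant value $q_c\ge0$ on each cycle $c$. The only constraint on these integers is $\sum_c m(c)q_c=M-m^\sigma$. The number of solutions is the coefficient of $t^M$ in $t^{m^\sigma}\prod_c[m(c)]$. ∎

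Inserting the marks and permutations from the plates of [B], for the dual root system, gives the table below. Here $\phi$ is Euler's function and $\theta$ is the relevant value of $\sigma(\gamma)$. For $\sigma=1$ we have $\theta=1$. For $\sigma=\det$, the value $\sigma(\gamma)$ is the sign of the permutation that $\gamma$ induces on the vertices of the simplex $F_Q$.

| Type | $R^\sigma(t)$ | $\theta$ for $\sigma=\det$ |
|---|---|---|
| $A_n$ | $\frac1{n+1}\sum_{de=n+1}\theta\,\phi(d)\,[d]^{e}$ | $(-1)^{n+1-e}$ |
| $B_n$, $n=2j$ | $\frac12\big([1]^2[2]^{n-1}+\theta\,[2]^2[4]^{j-1}\big)$ | $(-1)^j$ |
| $B_n$, $n=2j+1$ | $\frac12\big([1]^2[2]^{n-1}+\theta\,[2][4]^{j}\big)$ | $(-1)^{j+1}$ |
| $C_n$ | $\frac12\big([1]^2[2]^{n-1}+\theta\,[2]^n\big)$ | $-1$ |
| $D_n$, $n=2j$ | $\frac14\big([1]^4[2]^{n-3}+[2]^{n-1}+2\theta\,[2]^3[4]^{j-2}\big)$ | $(-1)^j$ |
| $D_n$, $n=2j+1$ | $\frac14\big([1]^4[2]^{n-3}+[2]^{n-1}+2\theta\,[4]^{j}\big)$ | $(-1)^j$ |
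| $E_6$ | $\frac13\big([1]^3[2]^3[3]+2\,[3]^2[6]\big)$ | |
| $E_7$ | $\frac12\big([1]^2[2]^3[3]^2[4]+\theta\,[2]^2[4]^2[6]\big)$ | $-1$ |
| $E_8$ | $[1][2]^2[3]^2[4]^2[5][6]$ | |
| $F_4$ | $[1][2]^2[3][4]$ | |
| $G_2$ | $[1][2][3]$ | |

When there are two root lengths, there are two further signs. The sign $\sigma^s$ is $-1$ on reflections in short roots and $1$ on reflections in long roots, and $\sigma^l=\sigma^s\det$. Their values on $\Gamma$ are needed only for $B_n$ and $C_n$. In standard coordinates, the nontrivial element of $\Gamma$ is:

- for $B_n$, the map $x\mapsto(\frac12-x_n,\dots,\frac12-x_1)$, so $\sigma^s(\gamma)=(-1)^n$;
- for $C_n$, the map $x\mapsto(1-x_1,x_2,\dots,x_n)$, so $\sigma^s(\gamma)=1$.

To obtain binomial expressions as in [HM], write each product as a polynomial times a power of a single $[a]$, and expand using $[a]^e=\sum_{q\ge0}\binom{q+e-1}{e-1}t^{aq}$.

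## References

[B] N. Bourbaki, *Groupes et algèbres de Lie, Chapitres IV–VI*, Hermann, Paris, 1968.

[Br] J. L. Brumbaugh, M. Bulkow, P. S. Fleming, L. A. Garcia German, S. R. Garcia, G. Karaali, M. Michal, A. P. Turner and H. Suh, Supercharacters, exponential sums, and the uncertainty principle, *J. Number Theory* 144 (2014), 151–175; arXiv:1208.5271.

[CHM] T. Czyżycki, J. Hrivnák and L. Motlochová, Generalized dual-root lattice transforms of affine Weyl groups, *Symmetry* 12 (2020), 1018.

[D] D. Ž. Djoković, On conjugacy classes of elements of finite order in complex semisimple Lie groups, *J. Pure Appl. Algebra* 35 (1985), 1–13.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[HJ] J. Hrivnák and M. Juránek, On E-discretization of tori of compact simple Lie groups: II, arXiv:1705.10151.

[HM] J. Hrivnák and L. Motlochová, Dual-root lattice discretization of Weyl orbit functions, arXiv:1705.11002.

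[KT] Y. Kojima and Y. Tachikawa, On homomorphisms from finite subgroups of $SU(2)$ to Langlands dual pairs of groups, arXiv:2505.01253.

[MP] R. V. Moody and J. Patera, Orthogonality within the families of C-, S-, and E-functions of any compact semisimple Lie group, *SIGMA* 2 (2006), 076.
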